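\documentclass[a4paper,11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\renewcommand{\thesection}{\S~\arabic{section}.}
\newcounter{subsec}[section]
\newcommand{\subSect}{\medskip\refstepcounter{subsec}\arabic{section}.\thesubsec.}
\newtheorem*{TeoA}{Theorem A}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Pro}[Teo]{Proposition}
\newtheorem{Lem}[Teo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Rem}[Teo]{Remark}
\renewcommand{\theTeo}{\arabic{section}.\arabic{Teo}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\D}{\mathscr D}
\newcommand{\Pol}{\mathscr P}
\newcommand{\Rg}{\mathscr R}
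\newcommand{\KK}{\mathrm K}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}

\begin{document}\sloppy
\begin{center}\Large
The Exact Order of Nonlinear Spline Approximation\\ and Multivariate $BV$ Spaces of a Wiener--L.~Young Type
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\sigma_N(f)$ be the error of best approximation in $L_q([0,1]^d)$ by $N$ dyadic $B$-splines, or by $N$ polynomials supported on dyadic cubes. For $d\ge2$, $0<q\le\infty$ and every $f\in L_q$ we prove that
\[
N^{1/q}\varepsilon_{c_0N}(f)\le\sigma_N(f),\qquad
\sigma_{c_0N}(f)\le c\,N^{1/q}\varepsilon_N(f).
\]
Here $\varepsilon_N(f)$ measures how large the local approximation errors of $f$ can be on $N$ nonoverlapping cubes simultaneously.

It follows that Yu.~Brudnyi's bound $N^{-s/d}$ for the spaces $V_{pq}^k$ holds for all $0<p<q\le\infty$, with smooth approximants, and under a weak-type hypothesis. For smooth splines and $s<k$ this hypothesis is also necessary. We further compute the $K$-functionals of $(L_q,V_{pq}^k)$ and of $(L_q,W_p^k)$ at the limiting Sobolev exponent.
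\end{abstract}

\section{Introduction}

\subSect{} Birman and Solomyak \cite{BS} showed that a function from $W_p^k$ on $Q^d:=[0,1]^d$ can be approximated in $L_q$ with order $N^{-k/d}$ by piecewise polynomials on $N$ dyadic cubes, provided that $\frac kd>\frac1p-\frac1q$. The limiting case of equality was settled for $k=p=1$ in \cite{CDPX} and \cite{W}. Brudnyi \cite{Br} settled it in general by means of the following spaces.

By a \textit{cube} we mean a closed subcube of $Q^d$ with edges parallel to the axes. A \textit{packing} is a finite family of cubes with disjoint interiors. Let $\Pol_{k-1}$ be the space of polynomials of degree less than $k$. For $0<p<q\le\infty$ put
\[
E_k(f;Q):=\inf_{P\in\Pol_{k-1}}\|f-P\|_{L_q(Q)},\qquad
|f|_{V_{pq}^k}:=\sup_\pi\Bigl\{\sum_{Q\in\pi}E_k(f;Q)^p\Bigr\}^{1/p},
\]
where $\pi$ runs over all packings. The number $s:=d\bigl(\frac1p-\frac1q\bigr)$ is called the \textit{smoothness} of $V_{pq}^k$.

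\begin{TeoA}[{\cite[Thm.~2.1]{Br}}]
Let $d\ge2$, $1\le p<q<\infty$ and $s\le k$. For $f\in V_{pq}^k$ and $N\in\N$ there is a sum $g_N$ of at most $N$ terms $P_Q1_Q$, with $Q$ dyadic and $P_Q\in\Pol_{k-1}$, such that
\[
\|f-g_N\|_q\le c\,N^{-s/d}|f|_{V_{pq}^k}.
\]
The case $q=\infty$ is included if $f$ is uniformly continuous.
\end{TeoA}

This is an upper bound for a class of functions. Its hypothesis is not necessary, and its approximants are discontinuous. One is thus led to the following question.

\medskip
\textbf{Problem.} For an arbitrary $f\in L_q$, express the order of its best $N$-term approximation, by piecewise polynomials or by smooth splines, through local approximations of $f$ on cubes.

\subSect{} Theorem~\ref{main} below solves this problem for all $d\ge2$ and $0<q\le\infty$. Its consequences are stated in terms of the following quantity.

\begin{Def}
The \textit{packing numbers} of $f\in L_q$ are
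\[
\delta_N(f):=\sup_{\card\pi=N}\ \min_{Q\in\pi}E_k(f;Q),\qquad N\in\N.
\]
\end{Def}

As a first example, consider the limiting case of the Birman--Solomyak theorem. For a seminormed space $V$ we write
$\KK(t;f;L_q,V):=\inf_u\{\|f-u\|_q+t|u|_V\}$.

\begin{Teo}\label{sob}
Let $1\le p<d/k$, $\frac1q=\frac1p-\frac kd$ and $m>k$. For every $f\in L_q$ and $N\in\N$ there is a linear combination $g_N$ of at most $cN$ dyadic $B$-splines of order $m$ such that
\[
\KK(N^{-k/d};f;L_q,W_p^k)\approx\|f-g_N\|_q+N^{-k/d}|g_N|_{W_p^k}\approx N^{1/q}\delta_N(f).
\]
For $p=1$ the $K$-functional may also be taken with respect to $BV^k$. The constants depend only on $d,k,m,p$.
\end{Teo}

Thus $N^{1/q}\delta_N(f)$ plays for this couple the role that the modulus of smoothness plays for $(L_q,W_q^k)$.

\subSect{} \textit{Earlier work.} In one variable, the link between $p$-variation, free-knot splines and interpolation is classical, see \cite{BP}.

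In several variables, the closest results on \textit{discontinuous} piecewise polynomials are those of Hu, Kopotun and Yu \cite{HKY}, extended in \cite{GKP}. For $q<\infty$ they prove Jackson and Bernstein inequalities and a $K$-functional formula for a different variation, taken over dyadic rings. That method already reaches $p<1$. It is also known that for $d\ge2$ the continuity assumption in Theorem~A is automatic \cite{BB}. So the extension of the range of Theorem~A is not by itself the main point of this paper.

For \textit{smooth} splines and refinable functions, power rates of $N$-term approximation have been described through Besov spaces and interpolation, see \cite{DJP}. In the uniform norm, Dahmen and Petrushev \cite{DP} gave an algorithm that captures all rates of best $N$-term approximation. We are not aware of an earlier two-sided formula for the error of an individual function in terms of its local approximations.

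Kruglyak \cite{K} expressed the $K$-functional of $(L_q,W_p^k)$ through local approximations, using quantitative covering theorems. As far as we know, these do not reach the limiting exponent. The limiting couple $(L_2,BV)$ in the plane is treated by a covering argument in \cite{AK}. Near-minimizers for $(L_{d/(d-1)},BV)$ are obtained by wavelet thresholding in \cite{CDPX}, \cite{W}, \cite{BDKPW}.

\subSect{} The proof replaces the weights and tree algorithm of \cite{Br} by one observation. There is a set of $O(N)$ points such that the local error is at most $\varepsilon_N(f)$ on \textit{every} cube missing these points. The approximant is then built from the geometry of this finite set.

Several ingredients are borrowed. The piercing argument of Lemma~\ref{pierce} is classical in combinatorial geometry. The count in Lemma~\ref{count} is the principle behind well-separated pair decompositions \cite{CK}, and we prove it with the farthest-point ordering of \cite{G}. Lemma~\ref{local} is a spline counterpart of the estimate on dyadic rings in \cite[\S~3]{Br}, which rests on a lemma of Brudnyi and Dolnikov. Deducing the stability of good approximants from a Bernstein inequality is an idea used in \cite{CDPX}.

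The results are formulated in \S~2, and \S~3 collects auxiliary estimates. The main theorem is proved in \S~4 and its consequences in \S~5. The geometric lemmas are proved in the two appendices.

\section{Formulations of the Main Results}

Throughout, $d\ge2$, $0<q\le\infty$, $1/\infty:=0$ and $L_q:=L_q(Q^d)$. Distances are taken in the maximum norm $|\cdot|$, and $U(x,r):=\{y:|y-x|\le r\}$. The side length of a cube $Q$ is $\ell(Q)$. We write $h_j:=2^{-j}$ and denote by $\D_j$ the set of dyadic cubes of side $h_j$, called \textit{cells of level} $j$. A \textit{ring} is a set $Q\setminus Q'$, where $Q$ is a dyadic cube and $Q'$ is either a proper dyadic subcube of $Q$ or empty. Partitions are understood up to null sets. Constants $c$ never depend on $f$ or $N$.

\begin{Def}\label{system}
A \textit{spline system} of order $m\in\N$ is a sequence of finite-dimensional spaces $S_0\subset S_1\subset\dots$ of functions on $Q^d$, with bases $\B_j$, that has the following properties. We write $u=\sum_{B\in\B_j}c_B(u)B$ for $u\in S_j$.
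\begin{itemize}
\item[(S1)] Each $B\in\B_j$ vanishes outside a box $\omega_B\subset Q^d$ which consists of cells of level $j$ and has sides at most $mh_j$.
\item[(S2)] On each $Q\in\D_j$, every $u\in S_j$ is a polynomial of degree less than $m$ in each variable.
\item[(S3)] Uniformly in $j$, $Q\in\D_j$ and $u\in S_j$,
\[
\|u\|_{L_q(Q)}\approx h_j^{d/q}\max\{|c_B(u)|:\ Q\subset\omega_B\}.
\]
\end{itemize}
\end{Def}

By (S2) and (S3), a cell of level $j$ lies in $\omega_B$ for at most $m^d$ functions $B\in\B_j$. There are two basic examples.

\textbf{(P)} \textit{Piecewise polynomials.} Here $\B_j$ consists of the functions $(2^j(x-a_Q))^\beta1_Q$, where $Q\in\D_j$, $a_Q$ is the centre of $Q$, and the monomial has degree less than $k$. We take $m=k$. This is the setting of Theorem~A.

\textbf{(B)} \textit{$B$-splines.} Here $\B_j$ consists of the nonzero restrictions to $Q^d$ of $\prod_iM_m(2^jx_i-\nu_i)$, $\nu\in\mathbb Z^d$, where $M_m$ is the cardinal $B$-spline of order $m$. Property (S3) follows from local linear independence \cite[Ch.~5]{DL} and scaling. In this case $\Pol_{m-1}\subset S_0$ and $S_j\subset W_\infty^{m-1}$.

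Let $\Sigma_N$ be the set of linear combinations of at most $N$ elements of $\bigcup_j\B_j$, and let
\[
\sigma_N(f):=\inf_{g\in\Sigma_N}\|f-g\|_q.
\]
For a cube $K$ let $j(K)$ be the least $j\ge0$ with $h_j\le\ell(K)$. Put
\begin{equation}\label{eps}
e(f;K):=\min_{u\in S_{j(K)}}\|f-u\|_{L_q(K)},\qquad
\varepsilon_N(f):=\sup_{\card\pi=N}\ \min_{K\in\pi}e(f;K).
\end{equation}
Note that $e(f;K)$ is a distance to a linear space of bounded dimension, since $K$ meets a bounded number of cells of level $j(K)$.

\begin{Teo}\label{main}
For every spline system there are an integer $c_0=c_0(d,m)$ and a constant $c$ such that the following holds for all $f\in L_q$ and $N\in\N$.

(a) $N^{1/q}\varepsilon_{c_0N}(f)\le\sigma_N(f)$.

(b) There is $g_N\in\Sigma_{c_0N}$ with $\|f-g_N\|_q\le c\,N^{1/q}\varepsilon_N(f)$.
\end{Teo}

The first consequence strengthens Theorem~A. Define the \textit{weak variation}
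\[
[f]_{pq}^k:=\sup_NN^{1/p}\delta_N(f)\le|f|_{V_{pq}^k}.
\]

\begin{Teo}\label{direct}
Let $\Pol_{k-1}\subset S_0$, $f\in L_q$ and $0<p<q\le\infty$.

(a) The function $g_N$ of Theorem~\ref{main} satisfies
\begin{equation}\label{jack}
\|f-g_N\|_q\le c\,N^{1/q}\delta_N(f)\le c\,N^{-s/d}[f]_{pq}^k.
\end{equation}

(b) Theorem~A holds for all $0<p<q\le\infty$, with no restriction on $s$ and no continuity assumption, and with $[f]_{pq}^k$ in place of $|f|_{V_{pq}^k}$. The $N$ cubes may be replaced by a partition of $Q^d$ into at most $N$ rings.
\end{Teo}

For the converse, suppose that all $S_j\subset W_\infty^\rho$ for an integer $0\le\rho\le k$, and put
\begin{equation}\label{alpha0}
\alpha_0:=\min\Bigl\{\frac kd,\ \frac{\rho+1/q}{d-1}\Bigr\}.
\end{equation}
For the system (P) we take $\rho=0$. For (B) with $m>k$ we take $\rho=k$, and then $\alpha_0=k/d$.

\begin{Teo}\label{inverse}
Let $\Pol_{k-1}\subset S_0$, $0<\alpha<\alpha_0$ and $0<\theta\le\infty$. Then
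\[
\|f\|_q+\bigl\|\{2^{n\alpha}\sigma_{2^n}(f)\}_{n\ge0}\bigr\|_{\ell_\theta}\approx
\|f\|_q+\bigl\|\{2^{n(\alpha+1/q)}\delta_{2^n}(f)\}_{n\ge0}\bigr\|_{\ell_\theta}.
\]
In particular, if $0<s<d\alpha_0$, then $\sigma_N(f)=O(N^{-s/d})$ if and only if $[f]_{pq}^k<\infty$.
\end{Teo}

The last result involves the variation over at most $N$ cubes,
\[
v_N(f):=\sup_{\card\pi\le N}\Bigl\{\sum_{Q\in\pi}E_k(f;Q)^p\Bigr\}^{1/p}.
\]

\begin{Teo}\label{kfun}
Let $0<p<q\le\infty$ and $s\le k$. Let $g_N$ be given by Theorem~\ref{main} for $B$-splines of order $m>k$. Then for all $f\in L_q$
\[
\KK(N^{-s/d};f;L_q,V_{pq}^k)\approx\|f-g_N\|_q+N^{-s/d}|g_N|_{V_{pq}^k}\approx N^{-s/d}v_N(f).
\]
In particular, $|g_N|_{V_{pq}^k}\le c|f|_{V_{pq}^k}$.
\end{Teo}

\begin{Rem}
(a) Theorem~\ref{main} is false for $d=1$. For piecewise constants, $q=\infty$ and $f=1_{[0,1/3]}$ we have $\varepsilon_2(f)=0$, whereas $\sigma_N(f)=1/2$ for all $N$.

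(b) For $s<k$ the weak class is strictly larger than $V_{pq}^k$. Let $\varphi_n$ be $L_q$-normalized dyadic $B$-splines of order $k+1$ whose supports are disjoint subcubes of $Q^d$, and let $f:=\sum n^{-1/p}\varphi_n$. Testing on the supports gives $|f|_{V_{pq}^k}=\infty$. But $\sigma_N(f)=O(N^{-s/d})$, so $[f]_{pq}^k<\infty$ by Theorem~\ref{inverse}.

(c) Neither term in \eqref{alpha0} can be increased in general. For (B) with $m>k$, the function $x_1^k\in S_0$ has $N^{1/q}\delta_N\ge cN^{-k/d}$. For (P), the indicator of $[0,\frac12]^d$ has $N^{1/q}\delta_N\ge cN^{-1/(q(d-1))}$, as one sees from equal cubes centred on one of its interior faces. Theorem~\ref{main} itself has no restriction on the rate.

(d) In the setting of Theorem~\ref{sob}, if $[f]_{pq}^k<\infty$, then $g_N\to f$ in $L_q$ and $|g_N|_{W_p^k}\le c[f]_{pq}^k$. By lower semicontinuity and \eqref{SP} below, $[f]_{pq}^k$ is therefore equivalent to $|f|_{W_p^k}$ if $p>1$, and to $|f|_{BV^k}$ if $p=1$. For other weak-type descriptions of Sobolev spaces see \cite{DS} and the references there.
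\end{Rem}

\section{Local Approximation and Variation of Splines}

\subSect{} \textit{Elementary facts.} The following two facts are checked coordinatewise.

\begin{itemize}
\item[(G1)] If cubes $K$ and $Q$ meet and $\ell(K)\ge\ell(Q)$, then $K$ contains a vertex of $Q$.
\item[(G2)] A point belongs to at most $2^d$ cubes of a packing.
\end{itemize}

Cut a box into four congruent boxes by hyperplanes orthogonal to the $i$-th axis. We call these its \textit{$i$-quarters}. If $R'$ is an $i$-quarter of a box $R$, and $P$ is a polynomial of degree less than $m$ in each variable, then
\begin{equation}\label{remez}
\|P\|_{L_q(R)}\le c(m,q)\|P\|_{L_q(R')}.
\end{equation}
In one variable this is the equivalence of quasinorms on a finite-dimensional space. The general case follows by Fubini's theorem, so the shape of $R$ plays no role.

Directly from the definitions and H\"older's inequality,
\begin{equation}\label{vN}
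N^{1/p}\delta_N(f)\le v_N(f)\le N^{s/d}\|f\|_q,\qquad v_{nN}(f)\le n^{1/p}v_N(f).
\end{equation}
Moreover, $v_N(\cdot)^\mu$ is subadditive for $\mu:=\min\{1,p\}$. Hence for every $u$
\begin{equation}\label{lowK}
N^{1/q}\delta_N(f)\le N^{-s/d}v_N(f)\le c\bigl(\|f-u\|_q+N^{-s/d}|u|_{V_{pq}^k}\bigr).
\end{equation}

\subSect{} \textit{Splines on rings.} Let $g\in\Sigma_N$. Apply Lemma~\ref{rings} to the cells that form the boxes $\omega_B$ of the terms of $g$. We obtain a partition $\Rg$ of $Q^d$ into at most $cN$ rings, on each of which $g$ is a polynomial.

For $R=Q\setminus Q'\in\Rg$ we call $Q$ the \textit{outer cube} and put $\ell_R:=\ell(Q)$. At least $2^d-1$ of the $2^d$ sons of $Q$ lie in $R$. Choose any of them, and let $Q_R$ be the concentric cube of half its side. We call $Q_R$ a \textit{core} of $R$. The cores of different rings form a packing. With $E_0(g;Q):=\|g\|_{L_q(Q)}$, we have
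\begin{equation}\label{markov}
\|\nabla^lg\|_{L_\infty(R)}\le c\,\ell_R^{-l-d/q}E_l(g;Q_R),\qquad0\le l\le k.
\end{equation}
Indeed, extend the polynomial $g|_R$ to the outer cube and rescale. Then \eqref{markov} follows from the equivalence of quasinorms on a finite-dimensional space of polynomials modulo $\Pol_{l-1}$.

\begin{Pro}\label{bern}
Let all $S_j\subset W_\infty^\rho$, where $0\le\rho\le k$. Let $0<s\le d\alpha_0$ and $g\in\Sigma_N$. Then
\[
|g|_{V_{pq}^k}\le c\,N^{s/d}\|g\|_q.
\]
If $\rho=k$, then moreover $|g|_{V_{pq}^k}\le c\,v_N(g)$.
\end{Pro}

\begin{proof}
The condition $s\le d\alpha_0$ means that
\begin{equation}\label{expo}
p(k+d/q)\ge d,\qquad p(\rho+d/q)\ge d-1.
\end{equation}
Let $\pi$ be a packing. By (G2), at most $cN$ of its cubes contain a vertex of the outer cube of some ring of $\Rg$. By \eqref{vN}, their contribution to $\sum_{K\in\pi}E_k(g;K)^p$ is at most $c\,v_N(g)^p$.

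Let $K$ be any other cube of $\pi$. Write $K\sim R$ if $K\cap R$ has positive measure. In that case $\ell(K)<\ell_R$ by (G1), so $K$ lies in the threefold dilate of the outer cube of $R$. If $g\in W_\infty^l(K)$ for some $l\le k$, then Taylor's formula and \eqref{markov} give
\begin{equation}\label{tay}
E_k(g;K)^p\le c\sum_{R:\,K\sim R}\Bigl(\frac{\ell(K)}{\ell_R}\Bigr)^{p(l+d/q)}E_l(g;Q_R)^p.
\end{equation}

For the cubes $K$ with $g\in W_\infty^k(K)$ we use \eqref{tay} with $l=k$. Since $\sum_{K\sim R}\ell(K)^d\le(3\ell_R)^d$, the first inequality in \eqref{expo} bounds their contribution by
\[
c\sum_RE_k(g;Q_R)^p\le c\,v_N(g)^p.
\]
If $\rho=k$, there are no other cubes, and the second assertion follows.

A remaining cube $K$ is not contained in a single ring. So whenever $K\sim R$, the interior of $K$ meets one of the at most $4d$ hyperplanes that carry the boundary of $R$. The cubes whose interiors meet a given hyperplane have nonoverlapping sections by it. Hence $\sum_{K\sim R}\ell(K)^{d-1}\le4d(3\ell_R)^{d-1}$, the sum being over the remaining cubes. By \eqref{tay} with $l=\rho$ and the second inequality in \eqref{expo}, their contribution is at most
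\[
c\sum_R\|g\|_{L_q(Q_R)}^p\le c\,N^{ps/d}\|g\|_q^p.
\]
Together with \eqref{vN}, this proves the first assertion.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subSect{} \textit{Proof of part (a).} Let $g$ be a linear combination of $B_n\in\B_{j_n}$, $1\le n\le N$. Let $Y$ be the set of vertices of the cells of level $j_n$ in $\omega_{B_n}$, for all $n$. Then $\card Y\le(m+1)^dN$.

Suppose that a cube $K$ misses $Y$ and meets $\omega_{B_n}$. By (G1), $h_{j_n}>\ell(K)$, so $j_n<j(K)$. Hence on a cube $K$ missing $Y$ the function $g$ coincides with an element of $S_{j(K)}$, and $\|f-g\|_{L_q(K)}\ge e(f;K)$.

Let $c_0\ge2^d(m+1)^d+1$. By (G2), every packing $\pi$ of $c_0N$ cubes contains $N$ cubes that miss $Y$. Therefore $\|f-g\|_q\ge N^{1/q}\min_{K\in\pi}e(f;K)$, which gives (a).\qed

\subSect{} \textit{The piercing set.} We turn to part (b). Put $\lambda:=\varepsilon_N(f)$. The family of cubes $K$ with $e(f;K)>\lambda$ contains no packing of $N$ cubes. By Lemma~\ref{pierce}, there is a nonempty set of at most $2^dN$ points that meets all these cubes. Add to it all points obtained by replacing some coordinates by $0$ or $1$.

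The resulting set $X$ has at most $6^dN$ points. It contains the vertices of $Q^d$ and the projections of its own points onto the faces of $Q^d$. Since the spaces $S_j$ are nested, it has the following property:
\begin{equation}\label{free}
\begin{array}{l}
\text{if a cube $K$ misses $X$ and $\ell(K)\ge h_j$,}\\
\text{then $\|f-u_K\|_{L_q(K)}\le\lambda$ for some $u_K\in S_j$.}
\end{array}
\end{equation}

Call $x\in X$ \textit{active at level} $j$ if
\begin{equation}\label{active}
h_j/8<|x-x'|\le14mh_j\quad\text{for some }x'\in X.
\end{equation}
Let $X_j$ be the set of such points. Then $X_0=X$, since every point is at distance between $\frac12$ and $1$ from some vertex of $Q^d$. Also $X_j=\emptyset$ for large $j$. For $x\in X\setminus X_j$ put
\[
r_j(x):=\max\{|x-x'|:\ x'\in X,\ |x-x'|\le14mh_j\}\le h_j/8.
\]

\subSect{} \textit{Approximation on one level.} For $Q\in\D_j$ let $Q^\circ$ be a cell of level $j+2$ in $Q$ whose distance to $X$ is maximal. Let $u^Q\in S_j$ be a best approximation to $f$ in $L_q(Q^\circ)$. For each $B\in\B_j$ fix a cell $Q(B)\subset\omega_B$ of level $j$, and define
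\[
w_j:=\sum_{B\in\B_j}c_B\bigl(u^{Q(B)}\bigr)B\in S_j.
\]
Next let $x_Q$ be a point of $X$ nearest to $Q$. The \textit{regular part} of $Q\in\D_j$ is
\[
Q^\flat:=\begin{cases}
Q&\text{if }\dist(Q,X)>2mh_j,\\
Q\setminus U(x_Q,r_{j+1}(x_Q))&\text{if }\dist(Q,X)\le2mh_j\text{ and }x_Q\notin X_{j+1},\\
\emptyset&\text{otherwise.}
\end{cases}
\]

\begin{Lem}\label{local}
For every $j$ and every $Q\in\D_j$ we have $\|f-w_j\|_{L_q(Q^\flat)}\le c\lambda$.
\end{Lem}

\begin{proof}
Put $h:=h_j$. In this proof all cells other than those of the form $T^\circ$ have level $j$. Let $Q^*$ be the union of the cells contained in the closed $(m-1)h$-neighbourhood of $Q$. By (S1), $Q\subset\omega_B$ implies $\omega_B\subset Q^*$.

We first note the following. Let $T$ be a cell and let $K\supset T^\circ$ be a cube as in \eqref{free}. Then both $u^T$ and $u_K$ are within $\lambda$ of $f$ in $L_q(T^\circ)$. Applying \eqref{remez} in each of the $d$ directions, we get
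\begin{equation}\label{start}
\|u^T-u_K\|_{L_q(T)}\le c\lambda.
\end{equation}

\textit{Case 1: $\dist(Q,X)>2mh$.} Take a cube $K\supset Q^*$ of side $\min\{1,(2m-1)h\}$. It misses $X$, so \eqref{start} holds for all cells $T\subset Q^*$. By (S3), $|c_B(w_j-u_K)|\le c\lambda h^{-d/q}$ whenever $Q\subset\omega_B$. By (S3) again, $\|w_j-u_K\|_{L_q(Q)}\le c\lambda$, and the claim follows.

\textit{Case 2: $\dist(Q,X)\le2mh$ and $x:=x_Q\notin X_{j+1}$.} Put $r:=r_{j+1}(x)\le h/16$. Then
\begin{equation}\label{gap}
Q^*\subset U(x,3mh),\qquad X\cap U(x,7mh)\subset U(x,r).
\end{equation}
Fix $t\in(r,h/8]$. It suffices to bound $\|f-w_j\|_{L_q(Q\setminus U(x,t))}$ uniformly in $t$ and then let $t$ decrease to $r$.

\textit{Step 1: test cubes.} Consider those half-spaces $H=\{y:\pm(y_i-x_i)\ge t\}$ that meet $Q^d$. They cover $Q^d\setminus U(x,t)$. For such an $H$, the face of $Q^d$ lying in $H$ and orthogonal to the $i$-th axis is at distance at least $t>r$ from $x$. The projection of $x$ onto this face belongs to $X$. So by \eqref{gap} the distance exceeds $7mh$, and in particular $7mh<1$.

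Consequently there is a cube $K\subset Q^d$ of side $6mh$ with
\[
H\cap Q^d\cap U(x,3mh)\subset K\subset H\cap U(x,7mh).
\]
Namely, its $i$-th side is $x_i\pm[t,t+6mh]$. For $l\ne i$, its $l$-th side is a subinterval of $[0,1]$ of length $6mh$ containing $[x_l-3mh,x_l+3mh]\cap[0,1]$. We call $K$ a \textit{test cube of direction} $i$. By \eqref{gap}, $K$ misses $X$, so $u_K\in S_j$ is defined. Also $T\cap K=T\cap H$ for every cell $T\subset Q^*$.

Call a test cube of direction $i$ \textit{thick} on a cell $T\subset Q^*$ if it contains an $i$-quarter of $T$. This depends only on the $i$-th side of $T$. One of the two extreme $i$-quarters of $T$ satisfies $|y_i-x_i|\ge h/4>t$ at all its points. So in every direction some test cube is thick on $T$.

A cell of level $j+2$ in such a quarter is at distance at least $h/4-r\ge3h/16$ from $X$, by \eqref{gap}. Hence $\dist(T^\circ,x)\ge3h/16>t$. Therefore $T^\circ$ lies in some test cube $K_0$, and $K_0$ is thick on $T$.

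\textit{Step 2: gluing inside a cell $T\subset Q^*$.} Let $K$ and $K'$ be test cubes of different directions, with $K'$ thick on $T$. If the box $T\cap K$ has positive measure, then $K'$ contains one of its quarters. By \eqref{remez} and \eqref{free},
\begin{equation}\label{glue}
\|u_K-u_{K'}\|_{L_q(T\cap K)}\le c\|u_K-u_{K'}\|_{L_q(T\cap K\cap K')}\le c\lambda.
\end{equation}
If $K$ is also thick on $T$, then by \eqref{remez} the same bound holds in $L_q(T)$.

Since $d\ge2$, two thick test cubes of the same direction can both be compared with a thick test cube of another direction. Starting from \eqref{start} for $K_0$, we conclude that
\begin{equation}\label{thick}
\|u^T-u_K\|_{L_q(T)}\le c\lambda\quad\text{for every test cube $K$ that is thick on }T.
\end{equation}
For an arbitrary test cube $K$, choose a thick $K'$ of another direction. Then \eqref{free}, \eqref{glue} and \eqref{thick} give $\|f-u^T\|_{L_q(T\cap K)}\le c\lambda$. There are at most $2d$ test cubes, so for $T=Q$ we obtain
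\begin{equation}\label{cell}
\|f-u^Q\|_{L_q(Q\setminus U(x,t))}\le c\lambda.
\end{equation}

\textit{Step 3: comparison of coefficients.} Let $Q\subset\omega_B$. Let $T,T'\subset\omega_B$ be cells with a common face orthogonal to the $i$-th axis. Take a test cube $K$ of direction $l\ne i$ that is thick on $T$. It is then thick on $T'$ as well. By \eqref{thick} and (S3), both $c_B(u^T)$ and $c_B(u^{T'})$ differ from $c_B(u_K)$ by at most $c\lambda h^{-d/q}$.

The cells $Q$ and $Q(B)$ can be joined inside the box $\omega_B$ by at most $dm$ such steps. Hence $|c_B(w_j-u^Q)|\le c\lambda h^{-d/q}$. By (S3), $\|w_j-u^Q\|_{L_q(Q)}\le c\lambda$. Together with \eqref{cell}, this completes the proof.
\end{proof}

\subSect{} \textit{Definition of the approximant.} Put
\begin{gather*}
\A_j:=\{Q\in\D_j:\ \dist(Q,X_j)\le6mh_j\},\\
\Lambda_j:=\{B\in\B_j:\ \omega_B\supset Q\text{ for some }Q\in\A_j\},\\
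\A_j^+:=\A_j\cup\{Q\in\D_j:\ Q\subset\omega_B\text{ for some }B\in\Lambda_j\}.
\end{gather*}
These sets are empty for large $j$, and $\A_0=\A_0^+=\{Q^d\}$. By (S1),
\begin{equation}\label{near}
\text{every }Q\in\A_j^+\text{ lies in }U(z,7mh_j)\text{ for some }z\in X_j.
\end{equation}
Hence Lemma~\ref{count} gives
\begin{equation}\label{total}
\sum_j\card\A_j^+\le c(d,m)N.
\end{equation}

Define $G_j\in S_j$ recursively by $G_{-1}:=0$ and
\[
G_j:=G_{j-1}+\sum_{B\in\Lambda_j}c_B(w_j-G_{j-1})B.
\]
Thus the coefficients indexed by $\Lambda_j$ are overwritten by those of $w_j$. It follows that
\begin{equation}\label{over}
G_j=w_j\text{ on the cells of }\A_j,\qquad G_j=G_{j-1}\text{ on the cells of }\D_j\setminus\A_j^+.
\end{equation}
The sequence $G_j$ is eventually constant, and we let $g_N$ be its final value. Since $\card\Lambda_j\le m^d\card\A_j$, the bound \eqref{total} shows that $g_N\in\Sigma_{c_0N}$ with $c_0=c_0(d,m)$.

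\subSect{} \textit{Estimate of the error.} We disregard the null set formed by $X$ and the boundaries of all cells. For any other point $y$, let $Q_j(y)$ be the cell of level $j$ containing $y$. Let $J(y)$ be the largest $j$ with $Q_j(y)\in\A_j$.

\begin{Lem}\label{last}
If $j=J(y)$, then $y\in Q_j(y)^\flat$.
\end{Lem}

\begin{proof}
Let $Q:=Q_j(y)$ and $x:=x_Q$. We may assume that $\dist(Q,x)\le2mh_j$. Then $|y-x|\le(2m+1)h_j\le6mh_{j+1}$. Since $Q_{j+1}(y)\notin\A_{j+1}$, it follows that $x\notin X_{j+1}$.

It remains to show that $|y-x|>r:=r_{j+1}(x)$. This is clear if $r=0$. Otherwise choose $i$ with $h_i/8<r\le h_i/4$. Then $i>j+1$, and $x\in X_i$ by \eqref{active}. Since $Q_i(y)\notin\A_i$, we get $|y-x|>6mh_i>r$.
\end{proof}

Call the cells of $\A_i^+\setminus\A_i$ \textit{transitional}.

\begin{Lem}\label{trans}
If $Q$ is a transitional cell, then $\|f-g_N\|_{L_q(Q)}\le c\lambda$.
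\end{Lem}

\begin{proof}
Let $Q\in\A_i^+\setminus\A_i$, so that $i\ge1$. We first show that
\begin{equation}\label{far}
\dist(Q,X)\ge(6m-1)h_i.
\end{equation}
Suppose that $\dist(Q,x)<(6m-1)h_i$ for some $x\in X$. Then $x\notin X_i$, because $Q\notin\A_i$. The point $z\in X_i$ given by \eqref{near} satisfies $|x-z|\le13mh_i$. As $x$ is not active, this forces $|x-z|\le h_i/8$. Hence $\dist(Q,z)<6mh_i$, which contradicts $Q\notin\A_i$.

Since $7m/2<6m-1$, we see from \eqref{near} and \eqref{far} that a transitional cell of level $i$ meets no cell of $\A_l^+$ with $l>i$. In particular, $g_N=G_i$ on $Q$, and no cell of lower level containing $Q$ is transitional.

Let $j<i$ be the largest level at which $Q$ lies in a cell $T\in\A_j$. By \eqref{over}, $G_{i-1}=G_j=w_j$ on $Q$. Moreover, $J(y)=j$ for almost all $y\in Q$, so $Q\subset T^\flat$ up to a null set, by Lemma~\ref{last}. Also $Q^\flat=Q$ by \eqref{far}. Lemma~\ref{local}, applied at the levels $j$ and $i$, now gives
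\[
\|f-G_{i-1}\|_{L_q(Q)}\le c\lambda,\qquad\|f-w_i\|_{L_q(Q)}\le c\lambda.
\]
Each coefficient of $G_i-G_{i-1}$ in the basis $\B_i$ is either zero or equal to that of $w_i-G_{i-1}$. So by (S3),
\[
\|G_i-G_{i-1}\|_{L_q(Q)}\le c\|w_i-G_{i-1}\|_{L_q(Q)}\le c\lambda,
\]
and the lemma follows.
\end{proof}

Now suppose that $y$ lies in no transitional cell, and let $j=J(y)$. Then $g_N(y)=w_j(y)$ by \eqref{over}, and $y\in Q_j(y)^\flat$ by Lemma~\ref{last}. Hence, up to a null set, $Q^d$ is covered by the transitional cells and by the sets
\[
Q^\flat\cap\{g_N=w_j\},\qquad Q\in\A_j,\ j\ge0.
\]
By \eqref{total} there are at most $cN$ sets in this covering. By Lemmas~\ref{local} and~\ref{trans}, the $L_q$-quasinorm of $f-g_N$ over each of them is at most $c\lambda$. Therefore $\|f-g_N\|_q\le cN^{1/q}\lambda$. Theorem~\ref{main} is proved.\qed

\section{Proofs of Corollaries}

\subSect{} \textit{Proof of Theorem~\ref{direct}.} If $\Pol_{k-1}\subset S_0$, then $e(f;K)\le E_k(f;K)$ for all cubes $K$. So $\varepsilon_N(f)\le\delta_N(f)$, and (a) follows from Theorem~\ref{main}(b).

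For (b) take the system (P). The function $g_n$ is a sum of polynomials on at most $c_1n$ dyadic cubes, among which we may include $Q^d$. By Lemma~\ref{rings}, after enlarging $c_1$, it is also a piecewise polynomial on a partition into at most $c_1n$ rings. For $N\ge c_1$ apply \eqref{jack} with $n:=\lfloor N/c_1\rfloor$. For $N<c_1$ use the best polynomial on $Q^d$, whose error is $\delta_1(f)\le[f]_{pq}^k$.\qed

\subSect{} \textit{Proof of Theorem~\ref{inverse}.} By \eqref{jack}, and since $\sigma_N(f)\le\|f\|_q$, the left-hand side is at most a constant times the right-hand side.

For the converse define $p$ by $\frac1p=\alpha_0+\frac1q$, and let $\mu:=\min\{1,p\}$. Put $a_{-1}:=\|f\|_q$ and $a_i:=\sigma_{2^i}(f)$ for $i\ge0$. Given $\eta>0$, choose $f_i\in\Sigma_{2^i}$ with $\|f-f_i\|_q\le a_i+\eta$, and let $f_{-1}:=0$. Write
\[
f=(f-f_n)+\sum_{i=0}^n(f_i-f_{i-1}).
\]
We estimate $v_{2^n}$ of the first term by \eqref{vN}. To the terms $f_i-f_{i-1}\in\Sigma_{2^{i+1}}$ we apply Proposition~\ref{bern}. Letting $\eta\to0$, we obtain
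\[
\bigl(2^{n/p}\delta_{2^n}(f)\bigr)^\mu\le v_{2^n}(f)^\mu\le c\sum_{i=-1}^n(2^{i\alpha_0}a_i)^\mu.
\]
Equivalently,
\[
\bigl(2^{n(\alpha+1/q)}\delta_{2^n}(f)\bigr)^\mu\le c\sum_{i=-1}^n2^{-(n-i)(\alpha_0-\alpha)\mu}(2^{i\alpha}a_i)^\mu.
\]
Convolution with a decreasing geometric sequence is bounded on $\ell_{\theta/\mu}$. This gives the required estimate. The last assertion of the theorem is the case $\theta=\infty$, $\alpha=s/d$.\qed

\subSect{} \textit{Proof of Theorem~\ref{kfun}.} By \eqref{lowK}, $N^{-s/d}v_N(f)$ is at most a constant times the $K$-functional. The latter is at most the middle expression in the theorem. Next, \eqref{jack} and \eqref{vN} give $\|f-g_N\|_q\le cN^{-s/d}v_N(f)$. Finally, Proposition~\ref{bern} with $\rho=k$ and \eqref{vN} give
\[
|g_N|_{V_{pq}^k}\le c\,v_N(g_N)\le c\bigl(v_N(f)+N^{s/d}\|f-g_N\|_q\bigr)\le c\,v_N(f).\qquad\qed
\]

\subSect{} \textit{Proof of Theorem~\ref{sob}.} Here $s=k$. The classical Sobolev--Poincar\'e inequality states that $E_k(u;Q)\le c|u|_{W_p^k(Q)}$, with $c$ independent of the cube $Q$. For $p=1$ it also holds with the $BV^k$ seminorm over the interior of $Q$. Summing over a packing, we get
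\begin{equation}\label{SP}
|u|_{V_{pq}^k}\le c|u|_{W_p^k},\qquad\text{and}\qquad|u|_{V_{1q}^k}\le c|u|_{BV^k}\ \text{ if }p=1.
\end{equation}
By \eqref{lowK}, the $K$-functionals in question are therefore at least $cN^{1/q}\delta_N(f)$.

Let $g_N$ be given by Theorem~\ref{main} for the system (B). In view of \eqref{jack}, it remains to prove that $|g_N|_{W_p^k}\le cN^{1/p}\delta_N(f)$. By Lemma~\ref{pierce} there is a set $Z$ of at most $2^dN$ points such that $E_k(f;K)\le\delta_N(f)$ for every cube $K$ missing $Z$.

Choose a level so fine that no cell of this level contains two points of $Z$. When constructing the partition $\Rg$ for $g_N$ as in section~3.2, include also the cells of this level that meet $Z$. We still have $\card\Rg\le cN$, and now the interior of each ring contains at most one point of $Z$. Each ring contains at least $2^d-1\ge3$ sons of its outer cube, so its core $Q_R$ can be chosen to miss $Z$.

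Since $g_N\in W_\infty^k$ and $p(k+d/q)=d$, inequality \eqref{markov} with $l=k$ gives
\[
|g_N|_{W_p^k}\le c\Bigl\{\sum_{R\in\Rg}E_k(g_N;Q_R)^p\Bigr\}^{1/p}
\le c\bigl(N^{1/p}\delta_N(f)+N^{k/d}\|f-g_N\|_q\bigr).
\]
By \eqref{jack}, the right-hand side is at most $cN^{1/p}\delta_N(f)$.\qed

\setcounter{section}{0}
\renewcommand{\thesection}{Appendix~\Roman{section}.}
\renewcommand{\theTeo}{\Roman{section}.\arabic{Teo}}

\section{Piercing Sets and Active Cells}

\begin{Lem}\label{pierce}
If a family of cubes contains no packing of $N$ cubes, then some set of at most $2^dN$ points meets every cube of the family.
\end{Lem}

\begin{proof}
Suppose first that the family is finite. Select a smallest cube, discard it together with all cubes meeting it, and repeat. The selected cubes are disjoint, so there are fewer than $N$ of them. By (G1), every cube of the family contains a vertex of a selected cube.

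In general, put $M:=2^dN$. For each cube $K$ of the family, the $M$-tuples of points of $Q^d$ with at least one entry in $K$ form a closed subset of the compact space $(Q^d)^M$. By the finite case these subsets have the finite intersection property. Hence they have a common element.
\end{proof}

\begin{Lem}\label{count}
Let $X\subset Q^d$ be finite and let $X_j$ be defined by \eqref{active}. The number of pairs $(j,Q)$ with $Q\in\D_j$ and $\dist(Q,X_j)\le7mh_j$ is at most $c(d,m)\card X$.
\end{Lem}

\begin{proof}
Enumerate $X$ as $z_1,z_2,\dots$, where $z_1$ is arbitrary and $z_n$ is a point of $X$ farthest from $\{z_1,\dots,z_{n-1}\}$. Let $\tau_n$ be its distance from this set, so that $\tau_2\ge\tau_3\ge\dots$.

Let $(j,Q)$ be a pair as in the lemma. Choose $x,x'\in X$ with $\dist(Q,x)\le7mh_j$ and $h_j/8<|x-x'|\le14mh_j$. The point $z_1$ and the points $z_n$ with $\tau_n>h_j/16$ form an initial segment of the enumeration. Every point of $X$ lies within $h_j/16$ of this segment. Choose $z$ and $z'$ in the segment within $h_j/16$ of $x$ and $x'$, respectively. Then $z\ne z'$.

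Let $z_n$ be the later of the points $z,z'$. Then $n\ge2$ and
\[
h_j/16<\tau_n\le|z-z'|\le15mh_j,\qquad\dist(Q,z_n)\le22mh_j.
\]
For a fixed $n$, these conditions leave at most $c(m)$ levels $j$, and at most $c(d,m)$ cells on each level.
\end{proof}

\section{Partitions into Dyadic Rings}

The following lemma is standard; we include the proof for completeness.

\begin{Lem}\label{rings}
Given $n$ dyadic cubes, there is a partition of $Q^d$ into at most $(2^d+1)n+1$ rings such that each of the given cubes is a union of rings of the partition.
\end{Lem}

\begin{proof}
We regard dyadic cubes as half-open, start from the trivial partition, and add the cubes one at a time. Say that a new cube $K$ \textit{cuts} a ring $R=Q\setminus Q'$ if $K$ meets $R$ but does not contain it. Then either $K\subset R$, or $Q'\subsetneq K\subsetneq Q$. In the first case $K$ meets no other ring. In the second case $R$ contains all the brothers of $K$. Hence at most one ring is cut.

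If $Q'\subset K$, we replace this ring by $Q\setminus K$ and $K\setminus Q'$. Otherwise $K$ and $Q'$ are nonempty and disjoint. Let $L$ be the least dyadic cube containing both. They lie in different sons $L_1\supset K$ and $L_2\supset Q'$ of $L$. We replace $R$ by $Q\setminus L$, $L_1\setminus K$, $K$, $L_2\setminus Q'$ and the other $2^d-2$ sons of $L$, omitting empty sets. In both cases the number of rings grows by at most $2^d+1$.
\end{proof}

\end{document}
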